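# The values of the Kakeya index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kakeya index of a Hörmander-type phase is the least Hausdorff dimension of its curved Kakeya sets. We determine which numbers occur for smooth phases in $\mathbb R^n$: they are exactly the points of the interval $[\lceil (n+1)/2\rceil,n]$. We also attach to every real polynomial of degree at least two an analytic, semi-algebraic, elliptic phase, and compute its index exactly in terms of a uniform sublevel exponent of the polynomial. Consequently every rational number in $(0,1)$ is the fractional part of the Kakeya index of such a phase. The lower bounds use the recently announced Kakeya theorem for straight lines in all dimensions.

## 1. Introduction

### 1.1. Informal introduction

A Hörmander-type phase in $\mathbb R^n$ determines curves indexed by a direction $\xi$ and a position $w$. A curved Kakeya set contains one curve for each direction. Guo, Guth, Nadjimzadah, Shen and Zhang [GGNSZ26] called the infimum of the dimensions of these sets the *Kakeya index*. They asked whether it is an integer for analytic semi-algebraic families.

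Du [Du26] answered in the negative. He found a polynomial phase in $\mathbb R^3$ with no compression into a surface and with a Kakeya set of dimension $5/2$. His computation concerns one set; together with [GGNSZ26] it places the index in $(2,5/2]$. Computing an index requires a sharp lower bound for *every* choice of positions.

**Motivating Question.** Which numbers are Kakeya indices?

For smooth phases we answer this completely.

**Informal Theorem** (formally Theorem 1.4). The universal bounds $\lceil (n+1)/2\rceil\le \text{index}\le n$ are the only restrictions, even for elliptic phases.

For analytic semi-algebraic phases, no weakened form of integrality survives, such as a bound on the denominator.

**Informal Theorem** (formally Theorem 1.5 and Corollary 1.6). Up to an integer, the uniform sublevel exponent of any polynomial of degree at least two is the Kakeya index of an analytic, semi-algebraic, elliptic phase. Every rational fractional part occurs.

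**Confining the positions.** Both proofs start with a subfamily $Z$ of curves whose Kakeya problem can be solved exactly. We then alter the phase without moving the curves of $Z$. Every other curve acquires an arc which, in suitable coordinates, is polynomial with leading coefficient proportional to $\xi$. By Nadjimzadah's lifting [Nad26], such arcs sweep out a large set. A small Kakeya set must therefore use curves of $Z$ in almost every direction.

**Notation.** We write $d=n-1$, $\dim$ for Hausdorff dimension, and $\mathcal L^k$ for Lebesgue measure. A set is *non-null* if it has positive outer measure. We use two standard facts [Mat95].

1. $\dim(E\times\mathbb R^a)=\dim E+a$.
2. (Slicing.) If the slices of $E\subset\mathbb R^a\times\mathbb R^b$ over a set of positive measure in $\mathbb R^a$ have dimension at least $s>0$, then $\dim E\ge a+s$.

We fix a Schwartz function $\chi\ge0$ on $\mathbb R$ with $\chi\ge1$ on $[-1,1]$ and $\operatorname{supp}\widehat\chi\subset[-1,1]$.

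### 1.2. Hörmander phases and the Kakeya index: A brief review

All our phases have the form
$$\phi(x,t;\xi)=x\cdot\xi+tH(x,\xi)+O(t^2),\qquad x,\xi\in\mathbb R^d,$$
near the origin. Such a phase satisfies Hörmander's condition when $\nabla_\xi^2H(0,0)$ is invertible, and it is *elliptic* when this matrix is positive definite. Its characteristic curves $t\mapsto (X(w,t;\xi),t)$ are defined by $\nabla_\xi\phi(X,t;\xi)=w$. Thus
$$X(w,0;\xi)=w,\qquad \partial_tX(w,0;\xi)=-\nabla_\xi H(w,\xi).\tag{1.1}$$

**Definition 1.1.** A set $E\subset\mathbb R^n$ is a *$\phi$-Kakeya set of size $\epsilon$* if for every $|\xi|<\epsilon$ there is $|w|<\epsilon$ with $(X(w,t;\xi),t)\in E$ for all $|t|\le\epsilon$. We write $\operatorname{ind}(\phi)=s$ if, for every sufficiently small $\epsilon$, the infimum of the dimensions of these sets is $s$.

In [GGNSZ26], Kakeya sets are also required to have measure zero. This has no effect on an index below $n$.

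Bourgain [Bou91] discovered that the index can be less than $n$. By Wisewell [Wis05] and Bourgain–Guth [BG11], every $\phi$-Kakeya set satisfies
$$\dim E\ge\lceil (n+1)/2\rceil.\tag{1.2}$$
This is sharp even for elliptic phases [BG11, GHI19].

We need the Kakeya theorem for straight lines.

**Theorem 1.2** ([OAI26], [HJ26]). *Let $N\ge3$. Suppose that $E\subset\mathbb R^N$ contains a nondegenerate segment parallel to $(y,1)$ for every $y$ in a non-null subset of $\mathbb R^{N-1}$. Then $\dim E=N$.*

The case $N=3$ is due to Wang and Zahl [WZ25]. The general case follows from the Kakeya maximal estimate in the recent manuscript [OAI26, Corollary 9.1]. We quote it in the form of [HJ26, Theorem 1.1], applied to the phase $x\cdot y-t|y|^2/2$. It enters this paper only through Lemma 3.1.

He and Jian [HJ26] used that maximal estimate to show that Bourgain's condition implies index $n$. Assuming the linear Kakeya conjecture, Nadjimzadah [Nad26] had shown that families of index $n$ are dense and that Wisewell's quadratic families have integer index. In the opposite direction, besides his own example, Du [Du26] reports a related independent construction of M. Chen and S. Guo.

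### 1.3. A uniform sublevel exponent

Let $F$ be a real polynomial on $\mathbb R^k$ of degree at least $2$. Put
$$\mathcal V=\operatorname{span}\{1,\ u_1,\dots,u_k,\ \partial^\alpha F\ (|\alpha|\ge1)\},\qquad m=\dim\mathcal V-1,$$
and fix a norm on $\mathcal V$. This space is closed under differentiation and translation. It contains $F(\cdot-u_0)-F$ for every $u_0$, but it does not contain $F$.

**Definition 1.3.** Let $\sigma(F)$ be the supremum of those $s\in[0,1]$ for which
$$|\lambda|\,\mathcal L^k\{u\in[-1,1]^k:|\lambda F(u)+P(u)|\le1\}\lesssim_{F,s}(|\lambda|+\|P\|)^{1-s}\tag{1.3}$$
holds for all $|\lambda|\ge1$ and all $P\in\mathcal V$.

For $P=0$, (1.3) is the sublevel estimate $\mathcal L^k\{|F|\le\delta\}\lesssim\delta^s$. So $\sigma(F)$ is a version of the usual sublevel exponent that is uniform under perturbation by $\mathcal V$. The Remez inequality gives $\sigma(F)\ge1/\deg F$.

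### 1.4. Statement of main theorems

**Theorem 1.4.** *Let $n\ge3$. For every real $s\in[\lceil (n+1)/2\rceil,n]$ there is a smooth elliptic phase $\phi$ in $\mathbb R^n$ with $\operatorname{ind}(\phi)=s$. These phases can all be chosen to have the same Taylor series at every point of $\{t=0\}$.*

By (1.2), this interval is therefore exactly the set of Kakeya indices of smooth phases in $\mathbb R^n$.

**Theorem 1.5.** *Let $k\ge3$, let $F$ be a real polynomial on $\mathbb R^k$ of degree at least $2$, and put $n=2k+2m+3$. There is an analytic, semi-algebraic, elliptic phase $\phi_F$ in $\mathbb R^n$ with*
$$\operatorname{ind}(\phi_F)=n-k+\sigma(F).$$

The condition $k\ge3$ is harmless, since $F$ need not depend on all its variables. In both theorems the infimum is attained by a compact set.

**Corollary 1.6.** *Let $0<p<q$ be integers. In some dimension $n\le2pq+11$ there is an analytic, semi-algebraic, elliptic phase whose Kakeya index has fractional part $p/q$. Moreover, for large $n$, such phases in dimensions at most $n$ realize at least $\exp(c\sqrt{n/\log n})$ different fractional parts, where $c>0$ is absolute.*

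The subfamily behind Theorem 1.5 consists of straight lines. For a map $\vartheta:\mathbb R^k\to\mathbb R^l$ with components in $\mathcal V$, write
$$\ell_{u,z,f}(t)=\big(z-t\vartheta(u),\ f-tF(u),\ t\big)\in\mathbb R^{l+2}.$$
The parameters $u\in\mathbb R^k$ and $z\in\mathbb R^l$ are prescribed, and only the scalar $f$ may be chosen. Fix $\theta=(\theta_1,\dots,\theta_m)$ such that $1,\theta_1,\dots,\theta_m$ is a basis of $\mathcal V$.

**Proposition 1.7.**

1. *Let $Q\subset[-1,1]^k$ and $Q'\subset\mathbb R^l$ be cubes, and let $J\subset[-1,1]$ be a nondegenerate compact interval. Suppose that for almost every $(u,z)\in Q\times Q'$ there is $|f|\le1$ with $\ell_{u,z,f}(J)\subset E$. Then $\dim E\ge l+1+\sigma(F)$.*
2. *Take $\vartheta=\theta$ and $0<\rho_0<1$. There is a compact set $K\subset\mathbb R^{m+2}$ with $\dim K\le m+1+\sigma(F)$ which, for every $(u,z)\in[-1,1]^{k+m}$, contains $\ell_{u,z,f}([-1,1])$ for some $|f|\le\rho_0$.*

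After a change of coordinates, the curves in Du's set are lines of this type with $k=1$ and $F(u)=u^2/2$.

### 1.5. Future directions

The analytic case is not settled here. We compute the index for the phases $\phi_F$, not for an arbitrary analytic phase. In particular, we do not decide whether an analytic phase can have irrational index, or whether analytic phases in a fixed dimension have only finitely many indices. Corollary 1.6 shows that the number of such indices cannot be bounded by a polynomial in the dimension. Theorem 1.4 shows that both rationality and finiteness fail for smooth phases.

## 2. Examples

### 2.1. Sums of powers

**Example 2.1.** Let $F(u)=u_1^{q_1}+\dots+u_p^{q_p}$, where $p\le k$, each $q_i\ge2$, and $s_0:=\sum 1/q_i<1$. Then
$$m=k+\sum_i(q_i-2),\qquad \sigma(F)=s_0.$$

Ind,eed $\mathcal V$ is spanned by the affine functions and the monomials $u_i^j$ with $i\le p$ and $j<q_i$. Hence $S=\lambda F+P$ is a sum of polynomials in one variable each. Van der Corput's lemma in the variables $u_1,\dots,u_p$ gives
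$$\mathcal L^k\{u\in[-1,1]^k:|S|\le1\}\le\int_{[-1,1]^k}\chi(S)\,du\lesssim\int_{-1}^1\Big|\int_{[-1,1]^k}e^{i\tau S}du\Big|\,d\tau\lesssim|\lambda|^{-s_0}.$$
So (1.3) holds with $s=s_0$. Taking $P=0$ and the box $|u_i|\le(p|\lambda|)^{-1/q_i}$, $i\le p$, shows that it fails for $s>s_0$.

*Proof of Corollary 1.6, assuming Theorem 1.5.* For the first assertion take $q_1=\dots=q_p=q$ and $k=\max(p,3)$. Then $\sigma(F)=p/q$ and $n=4k+2p(q-2)+3\le2pq+11$.

For the second, let $R$ be large and let $k\sim R/\log R$ be the number of primes in $(R/2,R]$. Let $\{q_i\}$ range over the nonempty sets of these primes. The $2^k-1$ sums $\sum1/q_i$ are less than $1$ and have distinct denominators. All the resulting phases live in dimension $O(R^2/\log R)$. Now take $R$ to be a small multiple of $\sqrt{n\log n}$. ∎

### 2.2. An elliptic phase with the worst compression

The following is a rescaled form of the example in [BG11, GHI19].

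**Example 2.2.** Put $b=\lfloor d/2\rfloor$, so that $n-b=\lceil(n+1)/2\rceil$. Let $A(t)$ be the block diagonal $d\times d$ matrix with $b$ blocks
$$\begin{pmatrix}t&2t^2\\2t^2&t+4t^3\end{pmatrix},$$
followed by the block $(t)$ if $d$ is odd. The phase $\phi_0=x\cdot\xi+\frac12\langle A(t)\xi,\xi\rangle$ is elliptic, and its curves are $x=w-A(t)\xi$. Along each of them,
$$x_{2i}-2tx_{2i-1}=w_{2i}-t(\xi_{2i}+2w_{2i-1}),\qquad1\le i\le b.\tag{2.1}$$

## 3. Polynomial arcs with prescribed leading coefficient

This lemma is Nadjimzadah's lifting [Nad26], also used in [HJ26]. We include the short proof.

**Lemma 3.1.** *Let $l\ge2$, $N\ge1$ and $E\subset\mathbb R^l\times\mathbb R$. Suppose that for every $y$ in a non-null set $D\subset\mathbb R^l$, the set $E$ contains the graph over a nondegenerate interval of a polynomial $c_0+c_1t+\dots+c_{N-1}t^{N-1}+yt^N$. Then $\dim E=l+1$.*

*Proof.* Define $\Pi(z_1,\dots,z_N,t)=(\sum_jt^{j-1}z_j,t)$ on $(\mathbb R^l)^N\times\mathbb R$. Set $r_0=0$ and $r_N=y$, and let $r_1,\dots,r_{N-1}\in\mathbb R^l$ be arbitrary. The line
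$$z_j=c_{j-1}-r_{j-1}+tr_j,\qquad 1\le j\le N,$$
is mapped by $\Pi$ to the graph of the given polynomial, because the terms in $r_1,\dots,r_{N-1}$ cancel.

So $\Pi^{-1}(E)$ contains a segment of every slope in $\mathbb R^{l(N-1)}\times D$. It has dimension $lN+1$ by Theorem 1.2. The diffeomorphism $(\Pi,z_2,\dots,z_N)$ maps it onto $E\times\mathbb R^{l(N-1)}$, and the lemma follows. ∎

## 4. Proof of Theorem 1.4: The case of smooth phases

We keep the notation of Example 2.2 and write $s=n-b+b\gamma$ with $0\le\gamma\le1$.

### 4.1. The subfamily

Put $\rho=2^{-1/\gamma}$, with $\rho=0$ if $\gamma=0$, and define the compact set
$$R=\Big\{\Big(\pm\sum_{j\ge1}e_j2^{-j},\ \frac12\sum_{j\ge1}e_j\rho^j\Big):e_j\in\{0,1\}\Big\}\subset\mathbb R^2.$$
For each $|y|\le1$ there is a point $(y,h(y))\in R$, and $|h(y)|\le|y|/2$. This point is unique unless $y$ is a dyadic rational. The second coordinates of points of $R$ form a self-similar set $\mathcal C$ of Hausdorff and box dimension $\gamma$. For every interval $I$,
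$$\mathcal L^1\{y\in[-1,1]:h(y)\in I\}\lesssim|I|^\gamma.\tag{4.1}$$

Let $Z\subset\mathbb R^{2d}$ be the closed set of all $(w,\xi)$ such that
$$w_{2i-1}=-\xi_{2i}/2,\qquad(\xi_{2i-1},w_{2i})\in R\qquad(1\le i\le b),$$
and, if $d$ is odd, $w_d=0$.

### 4.2. The phase

Cover $\mathbb R^{2d}\setminus Z$ by balls $B_1,B_2,\dots$ with $3B_j\cap Z=\emptyset$, listing each ball infinitely often. Choose $\beta_j\in C_c^\infty(3B_j)$ equal to $1$ on $2B_j$. Choose $\eta_j\in C_c^\infty((2^{-j-1},2^{-j}))$ equal to $1$ on a nondegenerate interval $J_j$. Define
$$\phi=\phi_0+\frac12\sum_j\kappa_j\,\eta_j(t)\,t^4\,\beta_j(x+A(t)\xi,\xi)\,|\xi|^2.$$
This is a localized version of the perturbation behind the density theorem in [Nad26].

Take $\kappa_j>0$ so small that the $j$th summand has $C^{j+2}$ norm at most $c_d2^{-j}$, with $c_d$ small, and so that $\kappa_j\sup_{B_j}|\xi|$ is less than the radius of $B_j$. Then $\phi$ is smooth and $x\mapsto\nabla_\xi\phi(x,t;\xi)$ is injective. Since $\phi=\phi_0$ for $t\le0$, the two phases have the same Taylor series on $\{t=0\}$. In particular $\phi$ is elliptic.

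For each $t$ at most one summand is nonzero. Substituting into $\nabla_\xi\phi=w$ and using injectivity gives
$$X(w,t;\xi)=w-A(t)\xi\qquad\text{if }(w,\xi)\in Z,\tag{4.2}$$
$$X(w,t;\xi)=w-A(t)\xi-\kappa_jt^4\xi\qquad\text{if }(w,\xi)\in B_j,\ t\in J_j.\tag{4.3}$$

### 4.3. The upper bound

For $|\xi|<\epsilon\le1$ there is $(w,\xi)\in Z$ with $|w|\le|\xi|/2$. By (2.1) and (4.2), these curves lie in a compact part of
$$\{(x,t):x_{2i}-2tx_{2i-1}\in\mathcal C\text{ for }1\le i\le b\}.$$
This set is diffeomorphic to $\mathcal C^b\times\mathbb R^{n-b}$, so it has dimension $s$.

### 4.4. The lower bound

Let $E$ be a $\phi$-Kakeya set of size $\epsilon$, with positions $w(\xi)$.

Suppose first that $(w(\xi),\xi)\notin Z$ for a non-null set of $\xi$. Then $(w(\xi),\xi)\in B_j$ for some $j$ and a non-null set of $\xi$. As each ball is listed infinitely often, we may assume $J_j\subset(0,\epsilon)$. Now (4.3) and Lemma 3.1 give $\dim E=n$.

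Otherwise $(w(\xi),\xi)\in Z$ for almost every $\xi$, and this determines $w(\xi)$ almost everywhere. Let $\nu$ be the image of Lebesgue measure on $\{|\xi|<\epsilon\}\times[\epsilon/2,\epsilon]$ under $(\xi,t)\mapsto(X(w(\xi),t;\xi),t)$. Suppose that the image of $(\xi,t)$ lies in a given ball of radius $r$. Then:

- $t$ lies in a fixed interval of length $2r$.
- By (2.1), each $h(\xi_{2i-1})$ lies in a fixed interval of length $O(r)$. By (4.1), this confines $\xi_{2i-1}$ to a set of measure $O(r^\gamma)$.
- Once $t$ and $\xi_{2i-1}$ are fixed, the identity $x_{2i-1}=-(\frac12+2t^2)\xi_{2i}-t\xi_{2i-1}$ confines $\xi_{2i}$ to an interval of length $O(r)$.
- If $d$ is odd, $x_d=-t\xi_d$ confines $\xi_d$ to an interval of length $O_\epsilon(r)$.

So the ball has $\nu$-measure $O_\epsilon(r^{1+b\gamma+d-b})=O_\epsilon(r^s)$. The mass distribution principle gives $\dim E\ge s$. ∎

## 5. Proof of Proposition 1.7

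Write $\sigma=\sigma(F)$.

### 5.1. Part 1: An energy estimate

The argument is in the tradition of Kaufman's Fourier proof of the projection theorem [Kau68].

We may replace $E$ by a $G_\delta$ superset of the same dimension. Then $\{(u,z,f):\ell_{u,z,f}(J)\subset E\}$ is Borel. By the Jankov–von Neumann theorem [Kec95], we may take $f=f(u,z)$ to be Lebesgue measurable.

Let $\mu_t$ be the image of Lebesgue measure on $Q\times Q'$ under
$$(u,z)\mapsto\big(z-t\vartheta(u),\,f(u,z)-tF(u)\big).$$
For $t\in J$ it is carried by the slice of $E$ at height $t$. For $(\eta,\lambda)\in\mathbb R^l\times\mathbb R$ put $S=\eta\cdot\vartheta+\lambda F$. Then
$$\widehat{\mu_t}(\eta,\lambda)=\int_Qe^{itS(u)}g_\lambda(u,\eta)\,du,\qquad g_\lambda(u,\eta)=\int_{Q'}e^{-i(\eta\cdot z+\lambda f(u,z))}\,dz.$$
The unknown function $f$ occurs only in $g_\lambda$. Plancherel's theorem in $z$ gives
$$\int_{\mathbb R^l}\int_Q|g_\lambda(u,\eta)|^2\,du\,d\eta\lesssim1\quad\text{uniformly in }\lambda.\tag{5.1}$$

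Expanding the square, using the support of $\widehat\chi$ and applying Schur's test, we obtain
$$\int\chi(t)|\widehat{\mu_t}(\eta,\lambda)|^2dt\lesssim M(\eta,\lambda)\int_Q|g_\lambda(u,\eta)|^2du,\tag{5.2}$$
where
$$M(\eta,\lambda)=\sup_{u'\in Q}\mathcal L^k\{u\in Q:|S(u)-S(u')|\le1\}.$$

Fix $0<s<s'<\sigma$. The polynomial $\eta\cdot\vartheta-S(u')$ belongs to $\mathcal V$ and has norm $O(|(\eta,\lambda)|)$. Apply (1.3) with exponent $s'$ when $|\lambda|\ge1$, and use $M\lesssim1$ otherwise. This gives
$$M(\eta,\lambda)\,|(\eta,\lambda)|^{s-1}\lesssim\begin{cases}|\lambda|^{-1-(s'-s)},&|\lambda|\ge1,\\ |\lambda|^{s-1},&|\lambda|<1.\end{cases}$$
The right side is independent of $\eta$ and integrable in $\lambda$. By (5.1) and (5.2),
$$\int_J\iint|\widehat{\mu_t}(\eta,\lambda)|^2|(\eta,\lambda)|^{s-1}\,d\eta\,d\lambda\,dt<\infty.$$

The inner double integral is a constant multiple of the $(l+s)$-energy of $\mu_t$. So almost every slice of $E$ over $J$ has dimension at least $l+s$. Slicing gives $\dim E\ge l+1+s$, and we let $s\uparrow\sigma$. ∎

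### 5.2. Part 2: Compression into slabs

The assertion is trivial if $\sigma=1$, so assume $\sigma<1$. We first work at one scale.

**Claim 5.1.** *Let $\sigma<s<1$ and $0<\rho<1$, and let $f_0:[-1,1]^{k+m}\to[-1,1]$ be any function. There are arbitrarily large $\Lambda$, and for each of them a function $f$ with $|f-f_0|\le\rho$, such that*
$$\bigcup_{u,z}\ell_{u,z,f(u,z)}([-1,1])$$
*is covered by $O_F(\rho^{-1}\Lambda^{m+1+s}\log\Lambda)$ balls of radius $\Lambda^{-1}$.*

*Proof.* Since (1.3) fails for $s$, there are $\lambda$ and $P$, with $\Lambda:=|\lambda|+\|P\|$ arbitrarily large, such that the set
$$U=\{u\in[-1,1]^k:|\lambda F(u)+P(u)|\le1\}$$
satisfies $|\lambda|\mathcal L^k(U)\ge\Lambda^{1-s}$.

**Step 1: covering the cube by sublevel sets.** Choose $a_1,\dots,a_N$ independently and uniformly in $[-2,2]^k$. A given point of $[-1,1]^k$ belongs to $a_i+U$ with probability $4^{-k}\mathcal L^k(U)$. By the union bound, some choice with
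$$N\lesssim\mathcal L^k(U)^{-1}\log\Lambda\le|\lambda|\Lambda^{s-1}\log\Lambda$$
covers a $\Lambda^{-1}$-net of $[-1,1]^k$.

Put $S_i(u)=(\lambda F+P)(u-a_i)$. By the properties of $\mathcal V$,
$$S_i=\lambda F+\eta_i\cdot\theta+c_i,\qquad|(\eta_i,\lambda,c_i)|\sim\Lambda.$$
The comparison holds because bounded translations act on $\mathbb RF\oplus\mathcal V$ with bounded norm and bounded inverse. In particular $|\nabla S_i|\lesssim\Lambda$ on the cube. So every $u\in[-1,1]^k$ has an index $i=i(u)$ with $|S_i(u)|\lesssim1$.

**Step 2: choosing $f$.** With $i=i(u)$, choose $f(u,z)$ within $\rho$ of $f_0(u,z)$ so that
$$\lambda f(u,z)+\eta_i\cdot z\in\lambda\rho\mathbb Z.$$
For each $i$, the left side takes $O(\Lambda/(|\lambda|\rho))$ values.

The linear function $L_i(y,y_0,t)=\eta_i\cdot y+\lambda y_0-c_it$ has gradient of length $\sim\Lambda$, and
$$L_i(\ell_{u,z,f}(t))=\lambda f+\eta_i\cdot z-tS_i(u).$$
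Therefore every segment lies within $O(\Lambda^{-1})$ of one of
$$O\big(N\Lambda/(|\lambda|\rho)\big)=O(\rho^{-1}\Lambda^s\log\Lambda)$$
hyperplanes in $\mathbb R^{m+2}$. The relevant bounded part of each slab is covered by $O(\Lambda^{m+1})$ balls of radius $\Lambda^{-1}$. ∎

We now iterate along rapidly decreasing scales, as in the classical constructions of Besicovitch-type sets. Start with $f_0=0$ and $\rho_1=\rho_0/2$, and fix exponents $s_j\in(\sigma,1)$ decreasing to $\sigma$.

At step $j$, apply the claim to $f_{j-1}$, $\rho_j$ and $s_j$. Choose $\Lambda_j\ge j$ so large that $\rho_j^{-1}\log\Lambda_j\le\Lambda_j^{1/j}$. Call the resulting function $f_j$, and put $\rho_{j+1}=\frac12\min(\rho_j,\Lambda_j^{-1})$.

The functions $f_j$ converge uniformly to some $f$, with $|f|\le\rho_0$ and $|f-f_j|\le\Lambda_j^{-1}$. Let $K$ be the closure of the union of the segments determined by $f$. For every $j$, it is covered by $O(\Lambda_j^{m+1+s_j+1/j})$ balls of radius $3\Lambda_j^{-1}$. Hence $\dim K\le m+1+\sigma$. ∎

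## 6. Proof of Theorem 1.5: The case of semi-algebraic phases

The cutoffs of Section 4 are no longer available. Instead we record in one extra coordinate how far a curve is from $Z$, and use that coordinate to create a pole at $t=1$. The pole lies outside the interval $|t|\le\epsilon$, but Lemma 3.1 still detects it. We perform every step by a Hamiltonian flow, so that the resulting curves come from a phase.

### 6.1. The subfamily

Put $\Theta=(\theta,F):\mathbb R^k\to\mathbb R^{m+1}$. Here $d=2k+2m+2$. Write $\xi=(\xi',a)$ and $w=(w',b)$ with $a,b\in\mathbb R$, and
$$\xi'=(u,v,\zeta),\quad w'=(w_u,w_v,w_\zeta)\quad\text{in }\mathbb R^k\times\mathbb R^{m+1}\times\mathbb R^{k+m}.$$
Split $x=(x',x_a)$ and $x'=(x_u,x_v,x_\zeta)$ in the same way. Finally write $w_v=(z,f)\in\mathbb R^m\times\mathbb R$.

Let $Z$ be the linear subspace
$$(w_u,z)=\zeta/2,\qquad w_\zeta=(v,0)/2,\qquad b=0.\tag{6.1}$$
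On $Z$, the position is determined by $\xi$ and the free scalar $f$. Let $g_1,\dots,g_r$ be the components of $(w_u,z)-\zeta/2$ and $w_\zeta-(v,0)/2$. These are linear forms in $(w',\xi')$.

### 6.2. The phase

For a function $G(w,\xi)$, let $\exp(G)$ be the time-one map of
$$\dot w=-\nabla_\xi G,\qquad\dot\xi=\nabla_wG.$$
It preserves $d\xi\wedge dw$. In what follows $t$ is a parameter. Put
$$\psi(\xi')=\tfrac12|u|^2+\langle v,\Theta(u)\rangle,$$
fix a constant $C>4\|D\Theta(0)\|^2$, and define three kinds of maps.

1. Let $A_j=\exp\big(\frac12t(1-t)(C+a)g_j^2\big)$. Its flow conserves $a$ and $g_j$, so it acts by
$$(w',\xi')\mapsto(w',\xi')+t(1-t)(C+a)\,g_j\cdot(-\nabla_{\xi'}g_j,\nabla_{w'}g_j),\qquad b\mapsto b-\tfrac12t(1-t)g_j^2.$$

2. Let $B=\exp\big(\frac12t(1-t)^{-3}b^2|\xi'|^2\big)$. Its flow conserves $b$ and $\xi'$, so it acts by
$$w'\mapsto w'-t(1-t)^{-3}b^2\xi',\qquad a\mapsto a+t(1-t)^{-3}b|\xi'|^2.$$

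3. Let $T=\exp\big(t\psi(\xi')+\frac12ta^2\big)$. It fixes $\xi$ and acts by
$$w'\mapsto w'-t\nabla\psi(\xi'),\qquad b\mapsto b-ta.$$

Define $X=X(w,t;\xi)$ and $Y=Y(w,t;\xi)$ by
$$(X,Y)=T\circ B\circ A_r\circ\dots\circ A_1(w,\xi).$$
This symplectic map is polynomial in $w$, $\xi$, $t$ and $(1-t)^{-1}$, and it is the identity at $t=0$.

**Lemma 6.1.** *Near the origin, the curves $(X(w,t;\xi),t)$ are the characteristic curves of an analytic, semi-algebraic, elliptic phase $\phi_F$.*

*Proof.* For fixed $t$, the polynomial form $Y\cdot dX-\xi\cdot dw$ is closed. So it equals $dG$ for a function $G$ which vanishes at $(w,\xi)=0$ and is polynomial in $w$, $\xi$, $t$ and $(1-t)^{-1}$. At $t=0$ we have $G\equiv0$.

Near the origin, the equation $x=X(w,t;\xi)$ has an analytic semi-algebraic solution $w=W(x,t;\xi)$. Set
$$\phi_F(x,t;\xi)=G(W,t;\xi)+W\cdot\xi.$$
For fixed $t$ we get $d\phi_F=Y\cdot dx+W\cdot d\xi$. Thus $\nabla_\xi\phi_F=W$, which identifies the characteristic curves. Also $\phi_F(x,0;\xi)=x\cdot\xi$.

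Differentiating the composition at $t=0$ gives $\partial_tX(w,0;\xi)=-\nabla_\xi H_0(w,\xi)$, where
$$H_0=\tfrac12(C+a)\sum_jg_j^2+\tfrac12b^2|\xi'|^2+\psi(\xi')+\tfrac12a^2.$$
The quadratic form of $\nabla_\xi^2H_0(0,0)$ is
$$\tfrac C4(|\zeta|^2+|v|^2)+|u|^2+2\langle v,D\Theta(0)u\rangle+a^2.$$
It is positive definite by the choice of $C$. By (1.1), the phase is elliptic. ∎

The maps $A_j$ and $B$ fix every point of $Z$. Hence for $(w,\xi)\in Z$ the curve is
$$(x_u,x_v)=\big(\zeta/2-t\vartheta_v(u),\ f-tF(u)\big),\qquad x_\zeta=(v,0)/2,\qquad x_a=-ta,\tag{6.2}$$
where
$$\vartheta_v(u)=\big(u+D\Theta(u)^{\mathsf T}v,\ \theta(u)\big)\in\mathbb R^{k+m}.$$
For each fixed $v$, the components of $\vartheta_v$ belong to $\mathcal V$.

### 6.3. Curves outside the subfamily

**Lemma 6.2.** *Let $E$ be a $\phi_F$-Kakeya set with positions $w(\xi)$. If $(w(\xi),\xi)\notin Z$ for a non-null set of $\xi$, then $\dim E\ge n-2$.*

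*Proof.* Fix $(w,\xi)\notin Z$, and use stars for the coordinates of $A_r\circ\dots\circ A_1(w,\xi)$. They are polynomials in $t$. Each $A_j$ is the identity at $t=1$, so as $t\to1$,
$$\xi'^*=\xi'+O(1-t),\qquad b^*=b-\tfrac12(1-t)\sum_jg_j(w',\xi')^2+O((1-t)^2).$$
Since $b,g_1,\dots,g_r$ do not all vanish, we have
$$b^*=c(1-t)^e(1+O(1-t))$$
for some $c\ne0$ and $e\in\{0,1\}$.

The $x'$-component of the curve is
$$X'(t)=w'^*-t(1-t)^{-3}(b^*)^2\xi'^*-t\nabla\psi(\xi'^*).$$
Therefore $P(t):=(1-t)^{3-2e}X'(t)$ is a polynomial, and
$$P(1)=-c^2\xi'.$$
Its degree is at most some $N\ge1$ independent of $(w,\xi)$.

Pass to a non-null set of $\xi$ on which $e$ is constant. The corresponding $\xi'$ form a non-null subset of $\mathbb R^{d-1}$. Writing $\tau=1/(1-t)$, define
$$\widetilde E=\big\{(\kappa\,\tau^N(1-t)^{3-2e}x',\ \tau):(x',x_a,t)\in E,\ |t|<1,\ \kappa>0\big\}.$$
This is a locally Lipschitz image of a subset of $E\times\mathbb R$, so $\dim\widetilde E\le\dim E+1$.

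Taking $\kappa=c^{-2}$, we see that $\widetilde E$ contains an arc of the graph of
$$\tau\mapsto c^{-2}\tau^NP(1-1/\tau).$$
This is a polynomial of degree at most $N$ whose coefficient of $\tau^N$ is $-\xi'$. Lemma 3.1 gives $\dim\widetilde E=d$. Hence $\dim E\ge d-1=n-2$. ∎

### 6.4. The lower bound

Let $E$ be a $\phi_F$-Kakeya set of small size $\epsilon$. Since $k\ge3$ and $\sigma(F)\le1$, we have $n-2\ge n-k+\sigma(F)$. By Lemma 6.2 we may therefore assume that $E$ contains a curve (6.2) for almost every $|\xi|<\epsilon$.

Restrict $t$ to $J=[\epsilon/2,\epsilon]$, and intersect $E$ with the subspace $x_\zeta\in\mathbb R^{m+1}\times\{0\}$. There we may replace $(x_\zeta,x_a)$ by the coordinates $(v,a)\in\mathbb R^{m+2}$ defined by $x_\zeta=(v,0)/2$ and $x_a=-ta$. These coordinates are constant along each curve (6.2).

By Fubini's theorem, for almost every $(v,a)$ in a small cube, the slice of $E$ over $(v,a)$ satisfies the hypothesis of Proposition 1.7(1) with $\vartheta=\vartheta_v$ and $l=k+m$. Slicing gives
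$$\dim E\ge(m+2)+\big(k+m+1+\sigma(F)\big)=n-k+\sigma(F).$$

### 6.5. The upper bound

Let $K$ and $f(u,z)$ be given by Proposition 1.7(2) with $\rho_0=\epsilon/2$. For $|\xi|<\epsilon$, define $w$ by (6.1) together with $f=f(u,z)$. Then
$$|w|^2\le|\xi|^2/4+\epsilon^2/4<\epsilon^2.$$
By (6.2), these curves lie in a compact part of
$$\big\{(x,t):(x_v,t)\in K,\ x_\zeta\in\mathbb R^{m+1}\times\{0\}\big\}\cong K\times\mathbb R^{k+m+2}.$$
This set has dimension at most
$$\big(m+1+\sigma(F)\big)+(k+m+2)=n-k+\sigma(F).$$
This completes the proof of Theorem 1.5. ∎
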